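\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\tc}{{\rm TC}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Expanders and coarse copies of $\ell_\infty^n$ in transportation cost spaces on graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Main results: (a) If $G$ is a weighted graph of treewidth $k$, then every reversible Markov chain with spectral gap $\gamma$ satisfies the Poincar\'e inequality for maps into the transportation cost space on $G$, with constant $O(\gamma^{-1}\log(k+1))$. This bound is optimal and does not depend on the size of $G$ or on its edge lengths. (b) Transportation cost spaces on graphs of bounded treewidth contain neither expanders nor the family $\{\ell_\infty^n\}$, even coarsely. The same is true of all quotients of $L_1$ by subsequences of the Haar system.

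\section{Introduction}

All Banach spaces below are real. We follow the terminology of Khan, Mim, and Ostrovskii \cite{KMO19}.

\begin{definition}
Let $(M,d)$ be a metric space. For a finitely supported function $f:M\to\RR$ with zero sum put
\[\|f\|_{\tc}=\min\Big\{\sum_i a_id(x_i,y_i):\ f=\sum_i a_i(\1_{x_i}-\1_{y_i}),\ a_i\ge0\Big\}.\]
Completing the space of such functions in this norm gives the {\it transportation cost space} $\tc(M)$, also called the Lipschitz-free space over $M$. If $G$ is a finite connected graph with positive edge lengths, $\tc(G)$ refers to its shortest path metric.
\end{definition}

Every $n$-point metric space is isometric to a subset of $\ell_\infty^n$. So to ask whether a family of transportation cost spaces contains the spaces $\ell_\infty^n$ is to ask whether it can represent all finite metric spaces.

Without restrictions on $M$ the answer is affirmative. Bourgain \cite{Bou86} found isomorphic copies of $\ell_\infty^n$ in transportation cost spaces on Hamming cubes. Isometric copies over finite metric spaces were constructed for $n\le4$ in \cite{KMO19}, and for all $n$ by Haller \cite{Hal26}.

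Much less is known when the geometry of $M$ is restricted. Obstructions to isometric copies are given in \cite{OO21}. Very recently it was proved that transportation cost spaces on Laakso graphs have uniform cotype $2$ \cite{Laa26}. Dilworth, Kutzarova, Ostrovskii, and Speckhofer \cite{DKOS26} proved cotype $2$ for the closely related quotients of $L_1$ by subsequences of the Haar system.

These results exclude linear copies of $\ell_\infty^n$, but leave open whether all finite metric spaces embed coarsely. The theorem of Mendel and Naor \cite{MN08}, which turns cotype into a coarse obstruction, needs nontrivial type. It does not apply here, because $\tc(M)$ contains $\ell_1^n$ once $|M|\ge 2n$ \cite{KMO19}. Nor is finite cotype enough by itself: Cheng and Liu \cite{CL26} found a transportation cost space of finite cotype into which every separable metric space embeds both coarsely and uniformly.

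The purpose of this paper is to establish a nonlinear obstruction for all graphs of bounded treewidth. It is expressed by the following parameter.

\begin{definition}
Let $P$ be a Markov chain on a finite set $\Omega$, reversible with respect to a probability measure $\pi$ of full support. Its {\it spectral gap} is $\gamma=1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of $P$. The {\it Poincar\'e constant} $K(X)$ of a Banach space $X$ is the least $K\in[0,\infty]$ such that
\begin{equation}\label{E:Poin}
\sum_{v,w\in\Omega}\pi(v)\pi(w)\|x_v-x_w\|\le\frac K\gamma\sum_{v,w\in\Omega}\pi(v)P(v,w)\|x_v-x_w\|
\end{equation}
for all such chains with $\gamma>0$ and all families $\{x_v\}_{v\in\Omega}\subset X$.
\end{definition}

It is classical that $K(L_1)=1$. The embedding of $\tc(M)$ into $L_1$ obtained from \cite{Cha02,FRT04} therefore gives $K(\tc(M))=O(\log|M|)$. To our knowledge this is the best published bound even for diamond and Laakso graphs, which have treewidth $2$. It cannot be improved by finding a better embedding into $L_1$. Indeed, Gartland and Ostrovskii \cite{GO26}, sharpening \cite{BGS23}, showed that for these graphs the $L_1$-distortion of $\tc(M)$ is of order $\log|M|$. (The graphs of bounded treewidth themselves do embed into $L_1$ with bounded distortion \cite{OAI26}. We do not use this.) Our main result removes the dependence on $|M|$.

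\begin{theorem}\label{T:Main}
There is an absolute constant $C$ with the following property. If $G$ is a finite connected graph of treewidth at most $k$, $k\ge1$, with arbitrary positive edge lengths, then
\[K(\tc(G))\le C\log(k+1).\]
The order $\log(k+1)$ is optimal.
\end{theorem}

\begin{remark}\label{R:Inf}
If $N\subset M$, then $\tc(N)$ is isometrically a subspace of $\tc(M)$. Hence $K(\tc(M))\le CD\log(k+1)$ for every metric space $M$, finite or not, whose finite subsets embed with distortion at most $D$ into weighted graphs of treewidth at most $k$.
\end{remark}

It follows that no expander family embeds coarsely into such spaces, and that they are neither coarsely nor uniformly universal (Section \ref{S:Appl}). Earlier results excluding all expanders, such as Ozawa's theorem \cite{Oza04}, apply to spaces whose unit balls embed uniformly into Hilbert space, for example to spaces with an unconditional basis and finite cotype \cite{OS94}. We do not know whether the spaces in Theorem \ref{T:Main} have this property.

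The proof uses the graph only through one linear-algebraic feature, so we work with general quotients of $\ell_1$.

\begin{definition}
Let $E$ be a finite set and $Z$ a subspace of $\ell_1(E)$, with annihilator $Z^\perp\subset\ell_\infty(E)$. For $A\subset E$ consider the bilinear form
\[B_A(q,u)=\sum_{z\in A}q(z)u(z),\qquad q\in Z,\ u\in Z^\perp.\]
We say that $Z$ has {\it width} at most $k$ if there is a rooted binary tree $\T$ of subsets of $E$ such that:
\begin{itemize}
\item the root is $E$ and the leaves are the singletons;
\item each non-leaf $A$ is the disjoint union of its two children $A'$ and $A''$;
\item $B_A$ has rank at most $k$ for every $A\in\T$.
\end{itemize}
\end{definition}

Up to normalization, this is the branch-width of the matroid represented by $Z$.

\begin{theorem}\label{T:Width}
If $Z\subset\ell_1(E)$ has width at most $k$, $k\ge1$, then $K(\ell_1(E)/Z)\le C\log(k+1)$.
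\end{theorem}

Our argument does not cover planar graphs, whose treewidth is unbounded. We do not know whether $K(\tc(\RR^2))$ is finite.

\section{Proof of Theorems \ref{T:Main} and \ref{T:Width}}

First we derive the upper bound of Theorem \ref{T:Main} from Theorem \ref{T:Width}. Optimality is shown in Example \ref{X:Sharp}.

Let $E$ be the edge set of $G$. Orient each edge $z$, and denote its ends by $z^+,z^-$ and its length by $\ell(z)$. Define $\partial:\ell_1(E)\to\tc(G)$ by
\[\partial f=\sum_{z\in E}\frac{f(z)}{\ell(z)}(\1_{z^+}-\1_{z^-}).\]
This operator has norm at most $1$. Routing an optimal plan along shortest paths shows that each element of $\tc(G)$ has a preimage of the same norm. So $\tc(G)=\ell_1(E)/Z$ isometrically, where $Z=\ker\partial$ (see also \cite{OO19}).

We check that $Z$ has width at most $k$. The branch-width of $G$ is at most $k+1$ \cite{RS91}. This means that there is a tree $\T$ satisfying the first two conditions of the definition, such that for each $A\in\T$ at most $k+1$ vertices are incident both with $A$ and with $E\setminus A$. If $q\in Z$, then the function $\partial(q\1_A)=-\partial(q\1_{E\setminus A})$ is supported on these vertices and has zero sum. Thus it lies in a fixed space of dimension at most $k$. Every $u\in Z^\perp$ is of the form $\partial^*l$, and $B_A(q,u)=\langle\partial(q\1_A),l\rangle$. Hence $B_A$ has rank at most $k$.
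\medskip

Now we prove Theorem \ref{T:Width}. Let $X=\ell_1(E)/Z$, so that $X^*=Z^\perp$. Fix a chain $P$ and a family $\{x_v\}\subset X$. Replace $P$ by
\[Q=\Big(\frac{I+P}2\Big)^{\lceil2/\gamma\rceil}.\]
This chain is reversible with respect to $\pi$, and its eigenvalues on functions of mean zero lie in $[0,\frac12]$. From now on $(v,w)$ is a random pair with distribution $\pi(v)Q(v,w)$. For $g:\Omega\to\RR$ we write $\nabla g=g(v)-g(w)$ and $\EE g=\EE g(v)$. Let $\varepsilon=\EE\|x_v-x_w\|$. Since $\gamma\le2$, the triangle inequality gives
\begin{equation}\label{E:eps}
\varepsilon\le\frac12\Big\lceil\frac2\gamma\Big\rceil\sum_{i,j}\pi(i)P(i,j)\|x_i-x_j\|\le\frac2\gamma\sum_{i,j}\pi(i)P(i,j)\|x_i-x_j\|.
\end{equation}

Translate the family so that the function $c\mapsto\EE\|x_v-c\|$ attains its minimum on $X$ at $c=0$, and put $a=\EE\|x_v\|$. The left-hand side of \eqref{E:Poin} is at most $2a$. By \eqref{E:eps}, it suffices to prove that
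\begin{equation}\label{E:Goal}
a\le43\,t\varepsilon,\qquad\hbox{where }t=23+\lceil2\log_2k\rceil.
\end{equation}

The idea is as follows. If $a$ is much larger than $t\varepsilon$, we find nonnegative functions $m_z$ on $\Omega$, $z\in E$, which have small supports and total mean close to $a$, and for which $\sum_z\nabla m_z$ almost vanishes. On an expander, as we add up such functions, some partial sum must have a gradient with large support. Bounded width allows us to add them up in an order which avoids this. The next two lemmas make these two statements precise.

\begin{lemma}\label{L:Sparse}
Let $\T$ witness that $Z$ has width at most $k$. Let $(q,u)$ be a random element of $Z\times Z^\perp$ defined on a finite probability space. Then, on the product of this space with another finite probability space, there are random variables $s_A$, $A\in\T$, such that $s_E=0$, $\PP(s_A\ne0)\le\frac1{32}$ for all $A$, and
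\begin{multline}\label{E:Defect}
\sum_{A\ {\rm not\ a\ leaf}}\EE|s_A-s_{A'}-s_{A''}|+\sum_{z\in E}\EE|s_{\{z\}}-q(z)u(z)|\\
\le3\cdot2^{16}k^2\sum_{z\in E}\EE|q(z)|\cdot\EE|u(z)|.
\end{multline}
\end{lemma}

Note that $q$ and $u$ may depend on each other arbitrarily, while the right-hand side of \eqref{E:Defect} involves only the product of the expectations.

\begin{lemma}\label{L:Funct}
Suppose that the pair $(v,w)$ is defined on some finite probability space. There is a real-valued functional $p$ on the random variables on this space such that:
\begin{enumerate}
\item $p(0)=0$ and $|p(s)-p(s')|\le4\,\EE|s-s'|$ for all $s,s'$.
\item $p(s+s')\le p(s)+p(s')$ whenever $\PP(s\ne0)\le\frac1{32}$ and $\PP(s'\ne0)\le\frac1{32}$.
\item $p(\nabla g)\le-\EE g$ for every $g:\Omega\to[0,\infty)$ with $\pi(g>0)\le\frac12$.
\end{enumerate}
\end{lemma}

We deduce \eqref{E:Goal} from the lemmas and prove them afterwards.

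Because $0$ minimizes $\EE\|x_v-c\|$, the sum rule for subdifferentials gives functionals $\xi_i$, $i\in\Omega$, in the unit ball of $Z^\perp$ with
\[\langle x_i,\xi_i\rangle=\|x_i\|,\qquad\sum_i\pi(i)\xi_i=0.\]
Put $u_i=\sum_jQ^t(i,j)\xi_j$. Then $u_i\in Z^\perp$ and $\|u_i\|_\infty\le1$. For each $z\in E$ the function $i\mapsto\xi_i(z)$ has mean zero and $L_2(\pi)$-norm at most $1$. Therefore
\begin{equation}\label{E:Small}
\EE|u_v(z)|\le2^{-t}\qquad\hbox{for every }z\in E.
\end{equation}
If $i$ and $j$ are $r$ steps apart in the stationary chain $Q$, then
\[\EE\langle x_i,\xi_j\rangle\ge\EE\|x_j\|-\EE\|x_i-x_j\|\ge a-r\varepsilon.\]
We apply this with $r=t$ and, using reversibility, with $r=t+1$:
\begin{equation}\label{E:Norming}
\EE\langle x_v,u_v\rangle\ge a-t\varepsilon,\qquad\EE\langle x_w,u_v\rangle\ge a-(t+1)\varepsilon.
\end{equation}

Choose representatives of minimal norm, $f_i\in\ell_1(E)$ for $x_i$ and $f_{ij}\in\ell_1(E)$ for $x_i-x_j$. We apply Lemma \ref{L:Sparse} to
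\[q=f_v-f_w-f_{vw}\in Z,\qquad u=u_v\in Z^\perp.\]
We have $\EE\|q\|_1\le2a+\varepsilon\le4a$. By \eqref{E:Small} and the choice of $t$, the right-hand side of \eqref{E:Defect} is at most
\begin{equation}\label{E:Mixed}
3\cdot2^{16}k^2\cdot2^{-t}\cdot4a\le\frac{3a}{32}.
\end{equation}

Next we compare $q(z)u(z)$ with a gradient. Since $|u(z)|\le1$,
\[\big|qu-(|f_v|-|f_w|)\big|\le(|f_v|-f_vu_v)+(|f_w|-f_wu_v)+|f_{vw}|\]
at every point of $E$. Summing over $E$ and using \eqref{E:Norming}, we get
\begin{equation}\label{E:Grad1}
\sum_z\EE\big|q(z)u(z)-(|f_v(z)|-|f_w(z)|)\big|\le(2t+2)\varepsilon.
\end{equation}
Define $m_z:\Omega\to[0,\infty)$ by
\[m_z(i)=\begin{cases}|f_i(z)|&\hbox{if }|u_i(z)|>\frac12,\\0&\hbox{otherwise.}\end{cases}\]
By \eqref{E:Small}, $\pi(m_z>0)\le2^{1-t}\le\frac12$. Also,
\[0\le|f_i(z)|-m_z(i)\le2\big(|f_i(z)|-f_i(z)u_i(z)\big).\]
By \eqref{E:Norming}, the sum over $z$ of the means of these differences is at most $2t\varepsilon$. Together with \eqref{E:Grad1} this gives
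\begin{equation}\label{E:Grad2}
\sum_z\EE m_z\ge a-2t\varepsilon,\qquad\sum_z\EE|q(z)u(z)-\nabla m_z|\le(6t+2)\varepsilon.
\end{equation}

Let $p$ be given by Lemma \ref{L:Funct} for the probability space on which the $s_A$ are defined. Properties 1 and 2 imply that
\[p(s_A)\le p(s_{A'})+p(s_{A''})+4\,\EE|s_A-s_{A'}-s_{A''}|\]
for each non-leaf $A$. At the leaves, properties 1 and 3 imply that
\[p(s_{\{z\}})\le-\EE m_z+4\,\EE|s_{\{z\}}-q(z)u(z)|+4\,\EE|q(z)u(z)-\nabla m_z|.\]
We add all these inequalities and use \eqref{E:Defect}, \eqref{E:Mixed}, and \eqref{E:Grad2}:
\[0=p(s_E)\le-(a-2t\varepsilon)+\frac{3a}8+4(6t+2)\varepsilon.\]
Hence $a\le\frac85(26t+8)\varepsilon\le43\,t\varepsilon$, which is \eqref{E:Goal}. It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{L:Sparse}]
We shall predict $B_A(q,u)$ from the values of $B_A$ on independent copies of $q$ and $u$. The prediction is made by minimizing the nuclear norm. This method, and the certificate $Y$ below, come from the theory of matrix completion of Cand\`es and Recht \cite{CR09}. What matters for us is that the prediction can be written as a difference of two sublinear functions, so that its errors of additivity telescope.

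Let $N=256k$. We consider real $N\times N$ matrices with indices $0,\dots,N-1$. Denote by $\|\cdot\|_*$ the nuclear norm, that is, the sum of the singular values. Let $e_0$ be the first unit vector and $H=e_0e_0^\top$. For a matrix $M$ let $M^\circ=M-M_{00}H$, and define
\[h_\pm(M)=\min_{\tau\in\RR}\Big(\|M^\circ+\tau H\|_*\pm\frac\tau2\Big),\qquad F(M)=h_+(M)-h_-(M).\]
Since $|\tau|\le\|M^\circ+\tau H\|_*$, the minima exist and are nonnegative. Taking $\tau=0$, we get
\begin{equation}\label{E:hbound}
0\le h_\pm(M)\le\|M^\circ\|_*,\qquad|F(M)|\le\|M^\circ\|_*.
\end{equation}
Adding minimizers shows that $h_+$ and $h_-$ are subadditive.

We claim that $F(M)=M_{00}$ if $M$ satisfies the following condition.
\begin{itemize}
\item[{\bf (I)}] The orthogonal projections of $e_0$ onto the column space and onto the row space of $M$ both have length at most $\frac12$.
\end{itemize}
Write $M=U\Sigma W^\top$, where $\Sigma$ is diagonal with positive diagonal entries, and $U$ and $W$ have orthonormal columns. Let $b=e_0-UU^\top e_0$ and $c=e_0-WW^\top e_0$. By {\bf (I)}, $|b|^2\ge\frac34$ and $|c|^2\ge\frac34$. For $\theta\in[-1,1]$ put
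\[Y=UW^\top+\theta\,\frac{bc^\top}{|b||c|}.\]
The vector $b$ is orthogonal to the column space of $M$, and $c$ is orthogonal to its row space. So $Y$ has operator norm at most $1$, and ${\rm tr}(Y^\top M)=\|M\|_*$. Furthermore,
\[Y_{00}=(UW^\top)_{00}+\theta|b||c|,\qquad|(UW^\top)_{00}|\le|U^\top e_0|\,|W^\top e_0|\le\tfrac14.\]
As $|b||c|\ge\frac34$, we can choose $\theta$ so that $Y_{00}$ equals either of the numbers $\pm\frac12$. By trace duality,
\[\|M+\sigma H\|_*\ge\|M\|_*+\frac{|\sigma|}2\qquad\hbox{for all }\sigma\in\RR.\]
Substituting $\tau=M_{00}+\sigma$, we see that both minima are attained at $\sigma=0$. Thus $h_\pm(M)=\|M\|_*\pm\frac12M_{00}$, and the claim follows.

Now set $(q_0,u_0)=(q,u)$. Let $q_1,\dots,q_{N-1}$ be copies of $q$ and let $u_1,\dots,u_{N-1}$ be copies of $u$, all $2N-2$ of them independent of each other and of $(q_0,u_0)$. For $A\in\T$ put
\[M_A=\big(B_A(q_i,u_j)\big)_{i,j=0}^{N-1},\qquad s_A=B_A(q,u)-F(M_A).\]
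Since $B_E=0$, we have $M_E=0$ and $s_E=0$.

Fix $A\in\T$. The column space of $M_A$ is contained in
\[\big\{(B_A(q_i,y))_{i=0}^{N-1}:\ y\in Z^\perp\big\}\subset\RR^N.\]
This subspace has dimension at most $k$, and it depends only on the independent, identically distributed sequence $q_0,\dots,q_{N-1}$. So the diagonal entries of the orthogonal projection onto it are identically distributed and have sum at most $k$. Consequently, the squared length of the projection of $e_0$ has mean at most $k/N$, and it exceeds $\frac14$ with probability at most $4k/N$. The same argument applies to the row space, with $u_0,\dots,u_{N-1}$. Hence $M_A$ fails {\bf (I)} with probability at most $8k/N=\frac1{32}$. By the claim, $\PP(s_A\ne0)\le\frac1{32}$.

If $A$ is not a leaf, then $M_A=M_{A'}+M_{A''}$. Therefore
\[\delta_\pm(A):=h_\pm(M_{A'})+h_\pm(M_{A''})-h_\pm(M_A)\ge0\]
and $s_A-s_{A'}-s_{A''}=\delta_+(A)-\delta_-(A)$. The sum of $\delta_\pm(A)$ over all non-leaves telescopes to $\sum_zh_\pm(M_{\{z\}})$. Also, $s_{\{z\}}-q(z)u(z)=-F(M_{\{z\}})$. By \eqref{E:hbound}, the left-hand side of \eqref{E:Defect} is at most $3\sum_z\EE\|M_{\{z\}}^\circ\|_*$. Finally, $q_i$ and $u_j$ are independent whenever $(i,j)\ne(0,0)$, so
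\[\EE\|M_{\{z\}}^\circ\|_*\le\sum_{(i,j)\ne(0,0)}\EE|q_i(z)u_j(z)|\le N^2\,\EE|q(z)|\cdot\EE|u(z)|.\]
Since $N^2=2^{16}k^2$, this proves \eqref{E:Defect}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Funct}]
If $S\subset\Omega$ and $\pi(S)\le\frac12$, the bound on the eigenvalues of $Q$ gives
\begin{equation}\label{E:Cheeger}
\EE|\nabla\1_S|=2\langle(I-Q)\1_S,\1_S\rangle_{L_2(\pi)}\ge\pi(S)(1-\pi(S))\ge\tfrac12\pi(S).
\end{equation}
Call $g:\Omega\to[0,\infty)$ {\it admissible} if $\pi(g>0)\le\frac12$. Integrating \eqref{E:Cheeger} over the level sets of an admissible $g$, we get $\EE|\nabla g|\ge\frac12\EE g$. Define
\[p(s)=\min\big\{4\,\EE|s-\nabla g|-\EE g:\ g\hbox{ is admissible}\big\}.\]
The quantity being minimized is at least $\EE g-4\,\EE|s|$, and the set of admissible functions is closed. So the minimum is attained, and $p(0)=0$. The Lipschitz estimate in property 1 and property 3 are immediate from the definition.

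To prove property 2 we show that if $\PP(s\ne0)\le\frac1{32}$, then every minimizer $g$ satisfies $\pi(g>0)\le\frac14$. This step is in the spirit of expander pruning \cite{SW19}.

Let $S=\{g>0\}$ and assume that $\pi(S)>\frac14$. Put $\tau=\min_Sg$. The function $\widetilde g=g-\tau\1_S$ is admissible. On the event $\{s=0\}$ we have
\[|s-\nabla\widetilde g|=|s-\nabla g|-\tau|\nabla\1_S|,\]
and on its complement $|s-\nabla\widetilde g|\le|s-\nabla g|+\tau|\nabla\1_S|$. By \eqref{E:Cheeger},
\[\EE|s-\nabla\widetilde g|-\EE|s-\nabla g|\le-\tau\,\EE|\nabla\1_S|+2\tau\,\PP(s\ne0)\le-\frac\tau2\pi(S)+\frac\tau{16}.\]
Thus replacing $g$ by $\widetilde g$ changes the minimized quantity by at most
\[-2\tau\pi(S)+\frac\tau4+\tau\pi(S)=\tau\Big(\frac14-\pi(S)\Big)<0,\]
contrary to the choice of $g$.

Now let $s$ and $s'$ be as in property 2, with minimizers $g$ and $g'$. Both minimizers have supports of measure at most $\frac14$, so $g+g'$ is admissible. Using it in the definition of $p(s+s')$ gives $p(s+s')\le p(s)+p(s')$.
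\end{proof}

\section{Expanders and coarse copies of $\ell_\infty^n$}\label{S:Appl}

We use the following standard fact \cite{HLW06}. There is $\gamma_0>0$ such that, for every sufficiently large even $m$, there is a $3$-regular graph $H_m$ on $m$ vertices whose simple random walk has spectral gap at least $\gamma_0$. A ball of radius $\rho$ in $H_m$ has at most $3\cdot2^\rho$ vertices. So at least half of the ordered pairs of vertices are at distance at least $\log_2(m/6)$.

\begin{example}\label{X:Sharp}
The bound of Theorem \ref{T:Main} is optimal.
\end{example}

It is enough to consider large $k$. Take an even $m\in\{k,k+1\}$, so that $H_m$ has treewidth at most $k$. Fix a vertex $O$ and let $x_v=\1_v-\1_O\in\tc(H_m)$. This embedding is isometric, so \eqref{E:Poin} for the simple random walk gives
\[K(\tc(H_m))\ge\frac{\gamma_0}2\log_2(m/6).\]
Replacing the walk $P$ by $(1-\theta)I+\theta P$, $0<\theta<1$, shows that the factor $1/\gamma$ is needed at the same time.

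\begin{example}\label{X:Haar}
Let $Y\subset L_1[0,1]$ be the closed linear span of an arbitrary subsequence of the Haar system. Then $K(L_1/Y)$ is bounded by an absolute constant.
\end{example}

Let $L_1^n$ be the space of functions which are constant on dyadic intervals of length $2^{-n}$. We identify it with $\ell_1(E)$, where $E$ is the set of these intervals. Put $Z=Y\cap L_1^n$. The conditional expectation onto $L_1^n$ is a contraction which maps each Haar function to itself or to $0$. Hence $Z$ is spanned by Haar functions, and $L_1^n/Z$ is isometrically a subspace of $L_1/Y$. These subspaces increase with $n$ and have dense union. By Theorem \ref{T:Width}, it suffices to check that $Z$ has width at most $1$.

Let $\T$ be the tree of dyadic intervals, and let $A\in\T$, $q\in Z$, and $u\in Z^\perp$. On $A$, the function $q$ is the sum of its average over $A$ and a combination of those Haar functions in $Z$ which are supported in $A$ and have mean zero. These are annihilated by $u$. So
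\[B_A(q,u)=\int_Aqu=\Big(\frac1{|A|}\int_Aq\Big)\Big(\int_Au\Big),\]
which is a form of rank at most $1$.
\medskip

We finish with the consequences of $K(X)<\infty$. They apply, with $K=O(\log(k+1))$, to $\tc(G)$ for every $G$ of treewidth at most $k$. They also apply to the spaces of Remark \ref{R:Inf} and Example \ref{X:Haar}. For a map $f$ from a metric space into $X$ let
\[\omega_f(r)=\sup_{d(x,y)\le r}\|f(x)-f(y)\|,\qquad\alpha_f(r)=\inf_{d(x,y)\ge r}\|f(x)-f(y)\|.\]

\begin{corollary}\label{C:Coarse}
Let $K=K(X)<\infty$.
\begin{enumerate}
\item Let $H$ be a regular graph whose random walk has spectral gap $\gamma>0$, and let $f:V(H)\to X$ be $1$-Lipschitz. Then some ball of radius $2K/\gamma$ contains the images of at least half of the vertices.
\item There are absolute constants $c,C'>0$ such that, for all sufficiently large $n$, every map $f:\ell_\infty^n\to X$ satisfies
\[\alpha_f(cr\log n)\le C'K\omega_f(r)\qquad\hbox{for all }r>0.\]
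\item For every finitely supported probability measure $\mu$ on $X$ there is a map $f$ from the support of $\mu$ into $\ell_2$ such that $\|f(x)-f(y)\|_2^2\le K\|x-y\|$ for all $x,y$ in the support, and
\[\sum_{x,y}\mu(x)\mu(y)\|f(x)-f(y)\|_2^2\ge\sum_{x,y}\mu(x)\mu(y)\|x-y\|.\]
\end{enumerate}
\end{corollary}

Item 1 says that no family of bounded degree expanders embeds coarsely into $X$. Item 2 shows that the spaces $\ell_\infty^n$ admit no coarse embeddings into $X$ with common moduli, and that $c_0$ embeds into $X$ neither coarsely nor uniformly. In particular, $X$ has finite cotype by the Maurey--Pisier theorem \cite{MP76}. Item 3 says that the square root of the metric of $X$ embeds into Hilbert space with quadratic average distortion $\sqrt K$.

\begin{proof}
1. By \eqref{E:Poin}, the average of $\|f(v)-f(w)\|$ over all pairs is at most $K/\gamma$. Fix $v$ for which the average over $w$ is at most $K/\gamma$, and apply Markov's inequality.

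2. Take an even $m\in\{n-1,n\}$ and embed $H_m$, with its metric multiplied by $r$, isometrically into $\ell_\infty^n$. Then \eqref{E:Poin} gives $\frac12\alpha_f(r\log_2(m/6))\le K\omega_f(r)/\gamma_0$.

3. This is the usual duality between spectral gaps and average distortion, see \cite{Rab08,Nao14}. We may assume that the support of $\mu$ has at least two points. Let $\beta$ be the maximum of $\sum\mu(x)\mu(y)\|f(x)-f(y)\|_2^2$ subject to the constraints $\|f(x)-f(y)\|_2^2\le\|x-y\|$. This is a strictly feasible semidefinite program. By duality, there are symmetric weights $b(x,y)\ge0$ with $\sum b(x,y)\|x-y\|=\beta$ and
\[\sum_{x,y}b(x,y)(\varphi(x)-\varphi(y))^2\ge\sum_{x,y}\mu(x)\mu(y)(\varphi(x)-\varphi(y))^2\]
for all real-valued $\varphi$. For small $\theta>0$, the numbers $P(x,y)=\theta b(x,y)/\mu(x)$, $x\ne y$, are the off-diagonal entries of a Markov chain. This chain is reversible with respect to $\mu$ and has spectral gap at least $\theta$. Now \eqref{E:Poin} gives $\sum\mu(x)\mu(y)\|x-y\|\le K\beta$. So the maximizing map, multiplied by $\sqrt K$, has the required properties.
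\end{proof}

\begin{small}
\begin{thebibliography}{DKOS26}

\bibitem[BGS23]{BGS23} F.~Baudier, C.~Gartland, Th.~Schlumprecht, $L_1$-distortion of Wasserstein metrics: a tale of two dimensions, {\it Trans. Amer. Math. Soc. Ser. B} 10 (2023), 1077--1118.

\bibitem[Bou86]{Bou86} J.~Bourgain, The metrical interpretation of superreflexivity in Banach spaces, {\it Israel J. Math.} 56 (1986), 222--230.

\bibitem[CR09]{CR09} E.~J.~Cand\`es, B.~Recht, Exact matrix completion via convex optimization, {\it Found. Comput. Math.} 9 (2009), 717--772.

\bibitem[Cha02]{Cha02} M.~Charikar, Similarity estimation techniques from rounding algorithms, {\it Proc. STOC} (2002), 380--388.

\bibitem[CL26]{CL26} L.~Cheng, C.~Liu, A coarsely and uniformly universal Banach space with finite cotype, arXiv:2612.09743.

\bibitem[DKOS26]{DKOS26} S.~Dilworth, D.~Kutzarova, M.~Ostrovskii, T.~Speckhofer, Quotients of $L_1$ by subsequences of the Haar system have cotype 2, arXiv:2609.31542.

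\bibitem[FRT04]{FRT04} J.~Fakcharoenphol, S.~Rao, K.~Talwar, A tight bound on approximating arbitrary metrics by tree metrics, {\it J. Comput. System Sci.} 69 (2004), 485--497.

\bibitem[GO26]{GO26} C.~Gartland, M.~Ostrovskii, Lower estimates for $L_1$-distortion of transportation cost spaces, arXiv:2602.14852.

\bibitem[Hal26]{Hal26} R.~Haller, Isometric copies of $\ell_\infty^n$ in Lipschitz-free spaces over finite metric spaces, arXiv:2609.16230.

\bibitem[HLW06]{HLW06} S.~Hoory, N.~Linial, A.~Wigderson, Expander graphs and their applications, {\it Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem[KMO19]{KMO19} S.~S.~Khan, M.~Mim, M.~I.~Ostrovskii, Isometric copies of $\ell_\infty^n$ and $\ell_1^n$ in transportation cost spaces on finite metric spaces, arXiv:1907.01155.

\bibitem[Laa26]{Laa26} Transportation cost spaces on Laakso graphs have uniform cotype 2, preprint, arXiv:2612.21110.

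\bibitem[MP76]{MP76} B.~Maurey, G.~Pisier, S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach, {\it Studia Math.} 58 (1976), 45--90.

\bibitem[MN08]{MN08} M.~Mendel, A.~Naor, Metric cotype, {\it Ann. of Math.} 168 (2008), 247--298.

\bibitem[Nao14]{Nao14} A.~Naor, Comparison of metric spectral gaps, {\it Anal. Geom. Metr. Spaces} 2 (2014), 1--52.

\bibitem[OS94]{OS94} E.~Odell, Th.~Schlumprecht, The distortion problem, {\it Acta Math.} 173 (1994), 259--281.

\bibitem[OAI26]{OAI26} OpenAI, $L_1$ embeddings of graphs of bounded treewidth, preprint, 2026, github.com/openai/math.

\bibitem[OO19]{OO19} S.~Ostrovska, M.~I.~Ostrovskii, On relations between transportation cost spaces and $\ell_1$, arXiv:1910.03625.

\bibitem[OO21]{OO21} S.~Ostrovska, M.~I.~Ostrovskii, Isometric structure of transportation cost spaces on finite metric spaces, arXiv:2112.02689.

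\bibitem[Oza04]{Oza04} N.~Ozawa, A note on non-amenability of $B(\ell_p)$ for $p=1,2$, {\it Internat. J. Math.} 15 (2004), 557--565.

\bibitem[Rab08]{Rab08} Y.~Rabinovich, On average distortion of embedding metrics into the line, {\it Discrete Comput. Geom.} 39 (2008), 720--733.

\bibitem[RS91]{RS91} N.~Robertson, P.~D.~Seymour, Graph minors. X. Obstructions to tree-decomposition, {\it J. Combin. Theory Ser. B} 52 (1991), 153--190.

\bibitem[SW19]{SW19} T.~Saranurak, D.~Wang, Expander decomposition and pruning: faster, stronger, and simpler, {\it Proc. SODA} (2019), 2616--2635.

\end{thebibliography}
\end{small}

\end{document}
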